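\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{N-1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\lodd}{\lambda^{(s)}_{\mathrm{odd}}}

\title[Antisymmetry of fractional Neumann eigenfunctions]{Antisymmetry of fractional Neumann eigenfunctions\\ in balls and spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fractional Laplacian $(-\Delta)^s$ with nonlocal Neumann conditions in a ball or a spherical shell of $\R^N$. For every $s\in(0,1)$, we show that the first nontrivial eigenvalue has multiplicity $N$, and that each of its eigenfunctions is antisymmetric with respect to a hyperplane and has exactly two nodal domains. For the ball, this settles a question of Bobkov and Parini, who treated $s$ close to $1$. We also locate all radial eigenvalues of the ball between powers of Bessel zeros.
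\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given $s\in(0,1)$, $N\geq 2$, and a bounded Lipschitz open set $\Omega\subset\R^N$, put $\Omega^c:=\R^N\setminus\overline\Omega$. This paper concerns the problem
\begin{equation}\label{eq:problem}
\left\{\begin{array}{rcll}(-\Delta)^s u&=&\mu\,u&\text{in }\Omega,\\ \mathcal N_s u&=&0&\text{in }\Omega^c.\end{array}\right.
\end{equation}
The two operators are given by
\[
(-\Delta)^su(x)=\mathrm{p.v.}\int_{\R^N}(u(x)-u(y))\,k(x-y)\,dy,
\qquad
\mathcal N_su(x)=\int_\Omega(u(x)-u(y))\,k(x-y)\,dy,
\]
with the kernel
\[
k(x):=\frac{c_{N,s}}{|x|^{N+2s}},\qquad c_{N,s}:=\frac{s\,4^s\,\Gamma(N/2+s)}{\pi^{N/2}\,\Gamma(1-s)}.
\]
The exterior condition in \eqref{eq:problem} is due to Dipierro, Ros-Oton, and Valdinoci \cite{DRV}, who proved that the spectrum consists of eigenvalues
\[
0=\mu_0^{(s)}<\mu_1^{(s)}\leq\mu_2^{(s)}\leq\dots\to+\infty .
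\]
We refer to eigenfunctions of $\mu_1^{(s)}$ as \emph{first nontrivial eigenfunctions}. Our starting point is a question of Bobkov and Parini \cite{BP}:
\begin{enumerate}
\item[$(\mathcal Q)$] If $\Omega$ is a ball, must every first nontrivial eigenfunction be odd under some reflection of the ball?
\end{enumerate}

For the classical Laplacian the answer is yes. Indeed, a partial derivative of a nonconstant radial Neumann eigenfunction is an odd Dirichlet eigenfunction, and the lowest odd Dirichlet eigenvalue exceeds the lowest odd Neumann one. This reasoning is not available for \eqref{eq:problem}, because the gradient of a radial eigenfunction does not vanish in $\Omega^c$.

It was shown in \cite[Theorem~1.1]{BP} that the first nontrivial eigenspace of a ball is spanned by radial and antisymmetric functions. The radial ones were then excluded in \cite[Theorem~1.2]{BP} for $s\in(s^*,1)$, where $s^*$ comes from a compactness argument, and the remaining values of $s$ were left open. We are not aware of later progress on $(\mathcal Q)$. Other classical properties of $\mu_1^{(s)}$ do get lost in the nonlocal setting: by \cite{BP2}, the Szeg\H{o}--Weinberger inequality fails.

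The analogue of $(\mathcal Q)$ for the second \emph{Dirichlet} eigenfunctions was settled in \cite{FFTW} and \cite{BBDG}; see \cite{DJ} for thin annuli. Kwa\'snicki and Wszo{\l}a \cite{KW} recently gave a short proof for the ball. They place the fractional Dirichlet eigenvalues between the $s$-th powers of the local Neumann and Dirichlet eigenvalues, by inequalities which go back to \cite{Naz} and \cite{DeB,CS}, respectively. The lower bound concerns functions which vanish in $\Omega^c$. It does not apply to \eqref{eq:problem}, where the energy is minimized over all exterior values.

\medskip
We answer $(\mathcal Q)$ for all $s$, and we treat spherical shells as well. Let $B_R$ be the open ball of radius $R$ centered at the origin. By a \emph{shell} we mean a set $B_R\setminus\overline{B_{R_0}}$ with $0<R_0<R$.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$, and let $\Omega\subset\R^N$ be a ball $B_R$ or a shell. Then the eigenspace of $\mu_1^{(s)}$ is
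\[
\left\{x\mapsto f(|x|)\,\frac{p\cdot x}{|x|}\ \bigg|\ p\in\R^N\right\},
\]
where $f(|x|)>0$ for all $x\in\Omega\setminus\{0\}$. In particular, $\mu_1^{(s)}$ has multiplicity $N$, and every first nontrivial eigenfunction is antisymmetric with respect to a hyperplane through the origin and has exactly two nodal domains in $\Omega$.
\end{thm}

The theorem is deduced from a comparison of eigenvalues. Let $0=\mu^{(s)}_{0,\rad}<\mu^{(s)}_{1,\rad}\leq\dots$ be the eigenvalues of \eqref{eq:problem} in the class of radial functions, repeated according to their multiplicity in that class. Let $\lodd$ be the lowest Dirichlet eigenvalue of $(-\Delta)^s$ in $\Omega$ among functions which are odd in $x_1$, see \eqref{eq:lodd}.

\begin{thm}\label{thm:comparison}
Let $s\in(0,1)$, and let $\Omega\subset\R^N$ be a ball $B_R$ or a shell. Then
\[
\mu_1^{(s)}<\lodd\leq\mu^{(s)}_{1,\rad}.
\]
\end{thm}

In the ball we can estimate the whole radial spectrum. As usual, $j_{\ell,n}$ is the $n$-th positive zero of the Bessel function $J_\ell$.

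\begin{thm}\label{thm:ball}
Let $s\in(0,1)$ and $\Omega=B_R$. Then
\begin{equation}\label{eq:bracket}
\left(\frac{j_{N/2,\,n}}{R}\right)^{2s}<\mu^{(s)}_{n,\rad}<\left(\frac{j_{N/2-1,\,n+1}}{R}\right)^{2s}\quad\text{for every }n\geq1.
\end{equation}
Consequently, each $\mu^{(s)}_{n,\rad}$ is simple in the class of radial functions.
\end{thm}

Balls and shells are all the connected, rotationally invariant, bounded Lipschitz open sets. Connectedness cannot be dropped: on any disconnected set of this kind, all first nontrivial eigenfunctions are radial when $s$ is close to $1$ (Proposition~\ref{prop:disconnected}). We also consider the inequality $\mu_1^{(s)}\leq\lambda_1^{(s)}$, where $\lambda_1^{(s)}$ is the first Dirichlet eigenvalue. It was singled out in \cite{BP} as a possible step towards $(\mathcal Q)$. We show that it is false in the disk for small $s$ (Proposition~\ref{prop:disk}), so that $\lodd$ cannot be replaced by $\lambda_1^{(s)}$ in Theorem~\ref{thm:comparison}.

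Let us describe the method. As in \cite{KW}, we write $(-\Delta)^s$ in terms of resolvents of the Laplacian. The new step is to minimize over the exterior values \emph{separately for each resolvent}, which can only lower the energy. For a radial function, each of these minimizers is constant on the components of $\Omega^c$. In a ball, the resulting operator is exactly the resolvent of the local Neumann Laplacian, and we can then conclude along the lines of \cite[Corollary~1.4]{KW}. In a shell this identity fails, and we replace it by a pointwise gradient estimate.

\medskip
Section~\ref{sec:prelim} contains the functional setting and the resolvent decomposition. The radial eigenvalues are estimated in Section~\ref{sec:radial}, where Theorem~\ref{thm:ball} is proved. Theorems~\ref{thm:main} and~\ref{thm:comparison} are proved in Section~\ref{sec:symmetry}, and the two counterexamples are given in Section~\ref{sec:counter}.

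\section{Notation and preliminaries}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and $\widehat w$ for the unitary Fourier transform of $w$. The radial subspaces of $L^2(\Omega)$ and $H^1(\Omega)$ are $L^2_\rad(\Omega)$ and $H^1_\rad(\Omega)$. A radial function and its profile are denoted by the same letter, and a prime stands for the radial derivative.

\subsection{Functional setting}
Let $Q:=\R^{2N}\setminus(\Omega^c)^2$ and
\[
\E(u):=\frac12\iint_Q(u(x)-u(y))^2\,k(x-y)\,dx\,dy.
\]
The space $H^s_{\Omega,0}$ consists of the measurable functions $u:\R^N\to\R$ with $\|u\|^2+\E(u)<+\infty$. By \cite[Theorem~3.11]{DRV}, the eigenspaces of \eqref{eq:problem} are finite-dimensional, and the eigenfunctions provide an orthogonal basis of $L^2(\Omega)$. Moreover,
\begin{equation}\label{eq:mu1}
\mu_1^{(s)}=\min\left\{\E(u)\ \Big|\ u\in H^s_{\Omega,0},\ \|u\|=1,\ \int_\Omega u\,dx=0\right\},
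\end{equation}
and the minimizers are precisely the normalized first nontrivial eigenfunctions. If $\Omega$ is rotationally invariant, then so are $\E$ and $\|\cdot\|$, and the numbers $\mu^{(s)}_{n,\rad}$ obey the min-max principle in the class of radial functions.

Every eigenfunction satisfies $\mathcal N_su=0$ in $\Omega^c$, so it is determined by its values in $\Omega$. Eigenfunctions are bounded and continuous in $\R^N$; this follows from \cite{ML,AFR,DRV}, as explained in \cite[Section~2.2]{BP}. By interior regularity for $(-\Delta)^s$ (see, e.g., \cite[Section~2]{RS}), they are smooth in $\Omega$ and satisfy the equation there pointwise.

If $w\in H^s(\R^N)$ vanishes in $\Omega^c$, then $w\in H^s_{\Omega,0}$ and $\E(w)=\int_{\R^N}|\xi|^{2s}|\widehat w|^2\,d\xi$. For rotationally invariant $\Omega$, we set
\[
X_i:=\{w\in L^2(\R^N)\mid w=0\text{ in }\Omega^c,\ w\text{ is odd in }x_i\},\quad i=1,\dots,N,
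\]
and
\begin{equation}\label{eq:lodd}
\lodd:=\min\left\{\int_{\R^N}|\xi|^{2s}|\widehat w|^2\,d\xi\ \Big|\ w\in X_1,\ \|w\|=1\right\}.
\end{equation}
The minimum exists because $H^s(\Omega)$ embeds compactly in $L^2(\Omega)$. Finally, let $w\in H_0^1(\Omega)$ be extended by zero, with $\|w\|=1$. The strict Jensen inequality for the probability measure $|\widehat w|^2d\xi$ gives the well-known bound
\begin{equation}\label{eq:jensen}
\E(w)<\|\nabla w\|^{2s}.
\end{equation}

\subsection{Resolvent kernels}
For $t>0$, let
\[
G_t(x):=t\int_0^\infty e^{-t\tau}(4\pi\tau)^{-N/2}e^{-|x|^2/(4\tau)}\,d\tau .
\]
This function is positive, radially decreasing, and has integral $1$. Convolution with $G_t$ is the operator $t(t-\Delta)^{-1}$, whose Fourier multiplier is $t/(t+|\xi|^2)$. Consider the measure $d\nu(t):=\frac{\sin\pi s}{\pi}\,t^{s-1}dt$ on $(0,+\infty)$. Then
\begin{equation}\label{eq:stieltjes}
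\int_0^\infty\frac{\lambda}{t+\lambda}\,d\nu(t)=\lambda^s\quad\text{for }\lambda\geq0,
\end{equation}
and Tonelli's theorem yields
\[
\int_0^\infty G_t(x)\,d\nu(t)=\frac{s}{\Gamma(1-s)}\int_0^\infty(4\pi\tau)^{-N/2}e^{-|x|^2/(4\tau)}\,\frac{d\tau}{\tau^{1+s}}=k(x).
\]
Hence, with the notation
\[
\E_t(u,v):=\frac12\iint_Q(u(x)-u(y))(v(x)-v(y))\,G_t(x-y)\,dx\,dy,\qquad\E_t(u):=\E_t(u,u),
\]
we have
\begin{equation}\label{eq:superposition}
\E(u)=\int_0^\infty\E_t(u)\,d\nu(t).
\end{equation}

We will need the classical fact that the spherical means of $G_t$ factorize. Let $d\theta$ be the normalized surface measure on $\Sph$, and put
\[
\alpha_t(r):=\int_{\Sph}\cosh(\sqrt t\,r\theta_1)\,d\theta,\qquad\beta_t(|x|):=G_t(x).
\]
Both functions are positive, $\alpha_t$ is increasing, and $\beta_t$ is decreasing.

\begin{lem}\label{lem:mean}
Let $r,\rho>0$ with $r\neq\rho$, and let $|x|=r$. Then
\[
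\int_{\Sph}G_t(x-\rho\theta)\,d\theta=\alpha_t(\min\{r,\rho\})\,\beta_t(\max\{r,\rho\}).
\]
\end{lem}
\begin{proof}
Since $|re-\rho\theta|=|\rho e-r\theta|$ for $e,\theta\in\Sph$, the left-hand side is symmetric in $(r,\rho)$, and we may assume $\rho<r$. The function $y\mapsto G_t(x-y)$ is a smooth solution of $\Delta w=tw$ in $B_r$. Its spherical mean is therefore a smooth radial solution, with value $\beta_t(r)$ at the origin. The only such solution is $\beta_t(r)\alpha_t(|y|)$.
\end{proof}

\section{Estimates for radial eigenvalues}\label{sec:radial}

In this section and the next one, $s\in(0,1)$, and $\Omega$ is either $B_R$ or $B_R\setminus\overline{B_{R_0}}$. Here we prove Theorem~\ref{thm:ball} and the following bound.

\begin{prop}\label{prop:radial}
It holds $\mu^{(s)}_{1,\rad}\geq\lodd$.
\end{prop}

\subsection{Minimal extensions for a single resolvent}
For $u\in L^2_\rad(\Omega)$ and $t>0$, define
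\[
a_t(u):=\frac{\int_\Omega u(y)\beta_t(|y|)\,dy}{\int_\Omega\beta_t(|y|)\,dy},
\qquad
b_t(u):=\frac{\int_\Omega u(y)\alpha_t(|y|)\,dy}{\int_\Omega\alpha_t(|y|)\,dy},
\]
and
\[
T_tu:=\begin{cases}a_t(u)&\text{in }B_{R_0},\\ u&\text{in }\Omega,\\ b_t(u)&\text{in }\R^N\setminus\overline{B_R},\end{cases}
\qquad\qquad
P_tu:=(G_t*T_tu)|_\Omega .
\]
If $\Omega$ is a ball, then $a_t(u)$ and the first line are omitted. By Lemma~\ref{lem:mean} and the choice of the two constants,
\begin{equation}\label{eq:neumann-t}
\int_\Omega(T_tu(x)-u(y))\,G_t(x-y)\,dy=0\quad\text{for every }x\in\Omega^c.
\end{equation}

\begin{lem}\label{lem:Pt}
The operator $P_t$ is self-adjoint on $L^2_\rad(\Omega)$, with $0\leq P_t\leq I$ and $P_t1=1$. Every radial $u\in H^s_{\Omega,0}$ satisfies
\begin{equation}\label{eq:Et}
\E_t(u)=\langle u-P_tu,u\rangle+\int_{\Omega^c}(u-T_tu)^2\,(G_t*\chi_\Omega)\,dx,
\end{equation}
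where $T_t$ and $P_t$ are applied to $u|_\Omega$. In particular,
\begin{equation}\label{eq:lower}
\E(u)\geq\int_0^\infty\langle u-P_tu,u\rangle\,d\nu(t).
\end{equation}
\end{lem}
\begin{proof}
Let $u,v\in L^2_\rad(\Omega)$. The measure $G_t(x-y)\,dx\,dy$ is finite and symmetric on $Q$, and $T_tu(x)$, $T_tv(x)$ are square integrable with respect to it. Therefore,
\[
\E_t(T_tu,T_tv)=\iint_QT_tv(x)\,(T_tu(x)-T_tu(y))\,G_t(x-y)\,dx\,dy.
\]
Up to a null set, $Q$ is the disjoint union of $\Omega\times\R^N$ and $\Omega^c\times\Omega$. The integral over the second set vanishes by \eqref{eq:neumann-t}, and we are left with
\begin{equation}\label{eq:form}
\E_t(T_tu,T_tv)=\langle u-P_tu,v\rangle .
\end{equation}
Thus $P_t$ is symmetric and $P_t\leq I$. Clearly, $P_t$ is bounded and $P_t1=1$.

Now extend $u$ to $\Omega^c$ in any measurable way. For $x\in\Omega^c$, we expand the square and use \eqref{eq:neumann-t} to get
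\[
\int_\Omega(u(x)-u(y))^2G_t(x-y)\,dy=\int_\Omega(T_tu(x)-u(y))^2G_t(x-y)\,dy+(u-T_tu)^2(x)\,(G_t*\chi_\Omega)(x).
\]
Integrating over $\Omega^c$, adding the contribution of $\Omega\times\Omega$, and using \eqref{eq:form}, we obtain \eqref{eq:Et} for this extension. The inequality \eqref{eq:lower} then follows from \eqref{eq:superposition}. Finally, \eqref{eq:Et} for the zero extension $u_0$ of $u$ gives
\[
\langle u-P_tu,u\rangle\leq\E_t(u_0)=\int_{\R^N}\frac{|\xi|^2}{t+|\xi|^2}\,|\widehat{u_0}|^2\,d\xi\leq\|u\|^2,
\]
that is, $P_t\geq0$.
\end{proof}

\subsection{The ball}
Let $\Omega=B_R$. Let $\{\varphi_m\}_{m\geq0}$ be the orthonormal basis of $L^2_\rad(B_R)$ formed by the radial eigenfunctions of the local Neumann Laplacian. The corresponding eigenvalues are $\kappa_0=0$ and $\kappa_m=(j_{N/2,m}/R)^2$ for $m\geq1$. Since $\varphi_m'(R)=0$, uniqueness for the radial ODE gives $\varphi_m(R)\neq0$.

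\begin{lem}\label{lem:ball}
For every $m\geq0$ and $t>0$, we have
\[
P_t\varphi_m=\frac{t}{t+\kappa_m}\,\varphi_m\qquad\text{and}\qquad b_t(\varphi_m)=\frac{t}{t+\kappa_m}\,\varphi_m(R).
\]
\end{lem}
\begin{proof}
Let $u\in L^2_\rad(B_R)$, $b:=b_t(u)$, and $W:=G_t*T_tu$. The function $W-b=G_t*((u-b)\chi_{B_R})$ belongs to $H^2(\R^N)$, and it vanishes outside $\overline{B_R}$ by \eqref{eq:neumann-t}. Hence its trace and the trace of its gradient on $\partial B_R$ are zero. We conclude that
\[
-\Delta W+tW=tu\ \text{ in }B_R,\qquad W'(R)=0,\qquad W(R)=b.
\]
For $u=\varphi_m$, the first two conditions force $W=\frac{t}{t+\kappa_m}\varphi_m$ in $B_R$, and the third one gives $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
By \eqref{eq:stieltjes}, \eqref{eq:superposition}, \eqref{eq:Et}, and Lemma~\ref{lem:ball}, every radial $u\in H^s_{\Omega,0}$ satisfies
\begin{equation}\label{eq:identity}
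\E(u)=\sum_{m\geq1}\kappa_m^s\langle u,\varphi_m\rangle^2+\int_0^\infty\int_{\Omega^c}(u-b_t(u))^2\,(G_t*\chi_\Omega)\,dx\,d\nu(t).
\end{equation}
Let $n\geq1$, and suppose that $\mu^{(s)}_{n,\rad}\leq\kappa_n^s$. The span of the first $n+1$ radial eigenfunctions of \eqref{eq:problem} contains a function $u$ with $\|u\|=1$ which is orthogonal to $\varphi_0,\dots,\varphi_{n-1}$. For this function $\E(u)\leq\kappa_n^s$, while the sum in \eqref{eq:identity} is at least $\kappa_n^s$. It follows that $u=\pm\varphi_n$ in $B_R$ and that the last term of \eqref{eq:identity} vanishes. Thus, for a.e.\ $t>0$, we have $u=\pm b_t(\varphi_n)$ a.e.\ in $\Omega^c$. This is impossible, since $t\mapsto b_t(\varphi_n)$ is injective by Lemma~\ref{lem:ball}. The lower bound in \eqref{eq:bracket} is proved.

For the upper bound, take the span of the first $n+1$ radial eigenfunctions of the local Dirichlet Laplacian, extended by zero. On its unit sphere, which is compact, \eqref{eq:jensen} gives
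\[
\E(w)<\|\nabla w\|^{2s}\leq(j_{N/2-1,n+1}/R)^{2s},
\]
and the min-max principle applies. Finally, $j_{N/2-1,n+1}<j_{N/2,n+1}$ by the interlacing of Bessel zeros, so \eqref{eq:bracket} implies $\mu^{(s)}_{n,\rad}<\mu^{(s)}_{n+1,\rad}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial} for the ball]
The function $\partial_1\varphi_1=\varphi_1'(|x|)\,x_1/|x|$ is odd in $x_1$, and it is a local Dirichlet eigenfunction in $B_R$ with eigenvalue $\kappa_1$. By \eqref{eq:jensen} and Theorem~\ref{thm:ball}, we get $\lodd<\kappa_1^s<\mu^{(s)}_{1,\rad}$.
\end{proof}

\subsection{The shell}
Let $\Omega=B_R\setminus\overline{B_{R_0}}$. Now $G_t*T_tu$ need not be locally constant in $\Omega^c$, because the convolution couples the two components of $\Omega^c$. We show that $P_t$ still preserves radial monotonicity, and that its gradient is controlled by a Dirichlet-type operator. Deducing a spectral gap from such a commutation with the derivative is a familiar strategy for one-dimensional diffusions, see, e.g., \cite{BJ}.

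\begin{lem}\label{lem:gradient}
Let $u\in H^1_\rad(\Omega)$, and let $V(x):=|u'(|x|)|\,\frac{x}{|x|}$ in $\Omega$ and $V:=0$ elsewhere. Then $P_tu\in C^1(\overline\Omega)$ and
\begin{equation}\label{eq:gradient}
|\nabla P_tu(x)|\leq\frac{x}{|x|}\cdot(G_t*V)(x)\quad\text{for every }x\in\Omega.
\end{equation}
\end{lem}
\begin{proof}
We can write $u=u_1-u_2$, where $u_1'=\max\{u',0\}$ and $u_2'=\max\{-u',0\}$. The vector fields associated with $u_1$ and $u_2$ add up to $V$, so it is enough to consider a nondecreasing $u$. Put $a:=a_t(u)$, $b:=b_t(u)$, and $W:=G_t*T_tu$. Since $T_tu$ is bounded and $\nabla G_t\in L^1(\R^N)$, the radial function $W$ belongs to $C^1(\R^N)$. As $\beta_t$ decreases and $\alpha_t$ increases, Chebyshev's integral inequality gives
\begin{equation}\label{eq:order}
u(R_0)\leq a\leq\frac1{|\Omega|}\int_\Omega u\,dx\leq b\leq u(R).
\end{equation}

\textbf{Lower bound for $W'$.} From \eqref{eq:neumann-t} and Lemma~\ref{lem:mean} we obtain
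\begin{align*}
W(r)&=a+(b-a)\,\alpha_t(r)\int_{\R^N\setminus B_R}\beta_t(|y|)\,dy&&\text{for }r<R_0,\\
W(r)&=b-(b-a)\,\beta_t(r)\int_{B_{R_0}}\alpha_t(|y|)\,dy&&\text{for }r>R.
\end{align*}
Both expressions are nondecreasing in $r$ by \eqref{eq:order}. Hence $h:=W'$ satisfies $h(R_0)\geq0$ and $h(R)\geq0$. Differentiating the equation $-W''-\frac{N-1}{r}W'+tW=tu$, we see that $h\in H^2(R_0,R)$ and
\[
-h''-\frac{N-1}{r}\,h'+\left(\frac{N-1}{r^2}+t\right)h=tu'\geq0\quad\text{in }(R_0,R).
\]
The weak maximum principle yields $W'\geq0$ in $[R_0,R]$.

\textbf{Upper bound for $W'$.} Let $\overline u$ be the continuous extension of $u$ by the constants $u(R_0)$ and $u(R)$. Then $\nabla\overline u=V$, and
\[
T_tu-\overline u=(a-u(R_0))\,\chi_{B_{R_0}}+(u(R)-b)\,\chi_{B_R}+(b-u(R))\quad\text{a.e. in }\R^N.
\]
By \eqref{eq:order}, the coefficients of the two characteristic functions are nonnegative. A convolution of two nonnegative radially nonincreasing functions is radially nonincreasing, and hence so is $W-G_t*\overline u$. Consequently,
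\[
W'(|x|)\leq\frac{x}{|x|}\cdot\nabla(G_t*\overline u)(x)=\frac{x}{|x|}\cdot(G_t*V)(x).
\]
The two bounds together give \eqref{eq:gradient}.
\end{proof}

Since $\nu$ has infinite mass, we truncate it. For $n\geq1$, set
\[
\psi_n(\lambda):=\int_0^n\frac{\lambda}{t+\lambda}\,d\nu(t),
\qquad
\Lambda_n:=\inf\left\{\int_{\R^N}\psi_n(|\xi|^2)\,|\widehat w|^2\,d\xi\ \Big|\ w\in X_1,\ \|w\|=1\right\}.
\]

\begin{lem}\label{lem:truncation}
It holds $\Lambda_n\to\lodd$ as $n\to+\infty$.
\end{lem}
\begin{proof}
By \eqref{eq:stieltjes}, $\psi_n(\lambda)\nearrow\lambda^s$, so $\Lambda_n$ increases to some $\Lambda\leq\lodd$. Choose $w_n\in X_1$ with $\|w_n\|=1$ and $\int_{\R^N}\psi_n(|\xi|^2)|\widehat{w_n}|^2\,d\xi\leq\Lambda_n+1/n$. Along a subsequence, $w_n$ converges weakly in $L^2(\R^N)$ to some $w\in X_1$. As $\Omega$ is bounded, the functions $\widehat{w_n}$ are uniformly bounded and converge pointwise to $\widehat w$. Each $\psi_n$ is increasing, and hence
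\[
\limsup_{n\to+\infty}\int_{\{|\xi|>L\}}|\widehat{w_n}|^2\,d\xi\leq\Lambda\,L^{-2s}\quad\text{for every }L>0.
\]
Dominated convergence on $\{|\xi|\leq L\}$ gives $\|w\|^2\geq1-\Lambda L^{-2s}$ for every $L$, so that $\|w\|=1$. By Fatou's lemma, $\lodd\leq\int_{\R^N}|\xi|^{2s}|\widehat w|^2\,d\xi\leq\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial} for the shell]
Fix $n\geq1$, and let
\[
M:=\nu((0,n))<+\infty,\qquad K:=\int_0^nG_t\,d\nu(t)\in L^1(\R^N),\qquad P:=\int_0^nP_t\,d\nu(t).
\]
By Lemma~\ref{lem:Pt}, $P$ is a bounded, nonnegative, self-adjoint operator on $L^2_\rad(\Omega)$ with $P1=M$. In particular, it preserves the class of functions with zero mean.

Convolution with $K$ has the nonnegative Fourier multiplier $M-\psi_n(|\xi|^2)$. Therefore $w\mapsto\chi_\Omega\,(K*w)$ is a nonnegative self-adjoint operator on $X_1$, and its norm is $M-\Lambda_n$. By rotational invariance, the same holds on every $X_i$.

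Let $u\in H^1_\rad(\Omega)$, and let $V$ be as in Lemma~\ref{lem:gradient}. Integrating \eqref{eq:gradient} over $t\in(0,n)$, we find that $Pu\in H^1_\rad(\Omega)$ and $|\nabla Pu|\leq|K*V|$ in $\Omega$. The $i$-th component of $V$ belongs to $X_i$, and $|V|=|\nabla u|$ in $\Omega$. Thus,
\begin{equation}\label{eq:contraction}
\|\nabla Pu\|\leq(M-\Lambda_n)\,\|\nabla u\|.
\end{equation}

We transfer this bound to $L^2$ by a standard iteration, cf.\ \cite{Lax}. Assume, in addition, that $u$ has zero mean and $\|u\|=1$. Jensen's inequality for the spectral measure of $P$, the Poincar\'e inequality in $\Omega$, and \eqref{eq:contraction} give
\[
\langle Pu,u\rangle^m\leq\langle P^mu,u\rangle\leq\|P^mu\|\leq C\,\|\nabla P^mu\|\leq C\,(M-\Lambda_n)^m\,\|\nabla u\|
\]
for every $m\geq1$, with $C$ depending only on $\Omega$. Taking $m$-th roots and letting $m\to+\infty$, we get $\langle Pu,u\rangle\leq M-\Lambda_n$. By density, this holds for all normalized $u\in L^2_\rad(\Omega)$ with zero mean.

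Let now $u$ be a normalized radial eigenfunction associated with $\mu^{(s)}_{1,\rad}$. It has zero mean, and the integrand in \eqref{eq:lower} is nonnegative. Hence
\[
\mu^{(s)}_{1,\rad}=\E(u)\geq\int_0^n\langle u-P_tu,u\rangle\,d\nu(t)=M-\langle Pu,u\rangle\geq\Lambda_n .
\]
It remains to let $n\to+\infty$ and apply Lemma~\ref{lem:truncation}.
\end{proof}

\section{Symmetry of eigenfunctions}\label{sec:symmetry}

We now prove Theorems~\ref{thm:main} and~\ref{thm:comparison}. For $e\in\Sph$, let $\sigma_e(x):=x-2(x\cdot e)e$ and $\Sigma_e:=\{x\in\R^N\mid x\cdot e>0\}$. We say that $v$ is \emph{$e$-odd} if $v\circ\sigma_e=-v$. Observe that
\begin{equation}\label{eq:ke}
k_e(x,y):=k(x-y)-k(x-\sigma_e(y))>0\quad\text{for distinct }x,y\in\Sigma_e.
\end{equation}
For the ball, the next two lemmas are contained in the polarization results of \cite[Section~4]{BP}. We include short proofs which also cover shells.

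\begin{lem}\label{lem:sign}
Let $v\in H^s_{\Omega,0}$ be $e$-odd with $\|v\|>0$, and let $v^*(x):=|v(x)|\operatorname{sgn}(x\cdot e)$. Then $\E(v^*)\leq\E(v)$, and equality implies $v=v^*$ a.e.\ or $v=-v^*$ a.e.
\end{lem}
\begin{proof}
Let $Q_e:=Q\cap(\Sigma_e\times\Sigma_e)$. By reflection,
\[
\E(v)=\iint_{Q_e}\Big[(v(x)-v(y))^2\,k(x-y)+(v(x)+v(y))^2\,k(x-\sigma_e(y))\Big]\,dx\,dy,
\]
and the same formula holds for $v^*$. The integrand for $v$ exceeds the one for $v^*$ by
\[
2\,\big(|v(x)v(y)|-v(x)v(y)\big)\,k_e(x,y)\geq0 .
\]
In case of equality, $v(x)v(y)\geq0$ for a.e.\ $(x,y)\in(\Omega\cap\Sigma_e)\times\Sigma_e$. Since $\|v\|>0$, this means that $v$ does not change sign in $\Sigma_e$.
\end{proof}

\begin{lem}\label{lem:positive}
Let $v$ be an $e$-odd first nontrivial eigenfunction. Then either $v>0$ in $\Omega\cap\Sigma_e$, or $v<0$ in $\Omega\cap\Sigma_e$.
\end{lem}
\begin{proof}
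The function $v^*$ has zero mean and $\|v^*\|=\|v\|$, so $\E(v^*)\geq\E(v)$ by \eqref{eq:mu1}. In view of Lemma~\ref{lem:sign}, we may assume that $v\geq0$ in $\Sigma_e$. If $v(x_0)=0$ at some $x_0\in\Omega\cap\Sigma_e$, then \eqref{eq:ke} leads to the contradiction
\[
0=\mu_1^{(s)}v(x_0)=(-\Delta)^sv(x_0)=-\int_{\Sigma_e}v(y)\,k_e(x_0,y)\,dy<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The second inequality is Proposition~\ref{prop:radial}. To prove the first one, let $e=(1,0,\dots,0)$ and let $w$ be a minimizer in \eqref{eq:lodd}. By Lemma~\ref{lem:sign}, we may assume that $w\geq0$ in $\Sigma_e$. Since $w$ is admissible in \eqref{eq:mu1}, we have $\mu_1^{(s)}\leq\E(w)=\lodd$. If equality held, then $w$ would be an eigenfunction of \eqref{eq:problem}, and so $\mathcal N_sw=0$ a.e.\ in $\Omega^c$. However,
\[
\mathcal N_sw(x)=-\int_{\Omega\cap\Sigma_e}w(y)\,k_e(x,y)\,dy<0\quad\text{for every }x\in\Omega^c\cap\Sigma_e.\qedhere
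\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the eigenspace of $\mu_1^{(s)}$. It is a finite-dimensional space of continuous functions, invariant under the orthogonal group $O(N)$. By Theorem~\ref{thm:comparison}, it contains no nonzero radial function. A function invariant under all reflections $\sigma_e$ is radial, and therefore
\begin{equation}\label{eq:nonradial}
\text{for every }u\in E\setminus\{0\}\text{ there is }e\in\Sph\text{ such that }u-u\circ\sigma_e\in E\setminus\{0\}.
\end{equation}
Together with Lemma~\ref{lem:positive}, this provides $e\in\Sph$ and an $e$-odd function $v\in E$ which is positive in $\Omega\cap\Sigma_e$. Using the Haar measure on $O(N)$, define the vector field
\[
F(x):=\int_{O(N)}v(A^{-1}x)\,Ae\,dA .
\]
Its components belong to $E$, and $F(Sx)=SF(x)$ for all $S\in O(N)$. In particular, $F(x)$ is fixed by every orthogonal map which fixes $x$. It follows that $F(0)=0$ and $F(x)=f(|x|)\,x/|x|$ for some scalar function $f$. For $x\in\Omega\setminus\{0\}$, we have
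\[
|x|\,f(|x|)=F(x)\cdot x=\int_{O(N)}v(A^{-1}x)\,(A^{-1}x\cdot e)\,dA>0.
\]
Thus $E_0:=\{p\cdot F\mid p\in\R^N\}$ is an $N$-dimensional subspace of $E$.

Suppose that some $u\in E\setminus\{0\}$ is orthogonal to $E_0$ in $L^2(\Omega)$. By \eqref{eq:nonradial}, there is $p\in\Sph$ such that $w:=u-u\circ\sigma_p$ is a $p$-odd first nontrivial eigenfunction. Since $p\cdot F$ is $p$-odd, we have $\langle w,p\cdot F\rangle=2\langle u,p\cdot F\rangle=0$. On the other hand, by Lemma~\ref{lem:positive}, the product of $w$ and $p\cdot F$ has one strict sign a.e.\ in $\Omega$. This contradiction shows that $E=E_0$.

Finally, for $p\in\Sph$, the function $p\cdot F$ is positive in $\Omega\cap\Sigma_p$, negative in $\Omega\cap\Sigma_{-p}$, and zero in the rest of $\Omega$. These two sets are connected, so they are its nodal domains.
\end{proof}

\begin{rem}
The arguments for the ball also work for $N=1$, if ``radial'' is read as ``even''. Hence Theorems~\ref{thm:main}--\ref{thm:ball} hold for $\Omega=(-R,R)$.
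\end{rem}

\section{Two counterexamples}\label{sec:counter}

We first show that Theorem~\ref{thm:main} does not extend to any disconnected radial set.

\begin{prop}\label{prop:disconnected}
Let $\Omega=\Omega_1\cup\dots\cup\Omega_m$ with $m\geq2$, where each $\Omega_i$ is a ball centered at the origin or a shell, and the closures $\overline{\Omega_i}$ are pairwise disjoint. If $s$ is sufficiently close to $1$, then all first nontrivial eigenfunctions are radial.
\end{prop}
\begin{proof}
Take $\varphi\in C_c^\infty(\R^N)$ which is constant near each $\overline{\Omega_i}$, has zero mean in $\Omega$, and satisfies $\|\varphi\|=1$. There is $\delta>0$ such that $\varphi(x)=\varphi(y)$ whenever $(x,y)\in Q$ and $|x-y|<\delta$. Hence $\mu_1^{(s)}\leq\E(\varphi)\leq C\,c_{N,s}$, with $C$ independent of $s\in[1/2,1)$. Since $c_{N,s}/(1-s)$ has a finite positive limit as $s\to1^-$, we get $\mu_1^{(s)}\to0$.

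An $e$-odd function $v\in H^s_{\Omega,0}$ has zero mean on each $\Omega_i$. By the uniform Poincar\'e inequality \cite[Theorem~1.1]{Ponce}, there is $C'>0$ such that
\[
\int_{\Omega_i}v^2\,dx\leq C'(1-s)\int_{\Omega_i}\int_{\Omega_i}\frac{(v(x)-v(y))^2}{|x-y|^{N+2s}}\,dx\,dy
\]
for all such $v$ and all $s$ close to $1$. Summing over $i$, we obtain $\E(v)\geq c\|v\|^2$, where $c>0$ does not depend on $s$ or $e$. As soon as $\mu_1^{(s)}<c$, every first nontrivial eigenfunction $u$ must satisfy $u-u\circ\sigma_e=0$ for all $e\in\Sph$.
\end{proof}

For the classical Laplacian, the first nontrivial Neumann eigenvalue lies below the first Dirichlet eigenvalue, see, e.g., \cite{Fr}. Theorem~\ref{thm:main} allows us to disprove the fractional version of this inequality.

\begin{prop}\label{prop:disk}
Let $\Omega=B$ be the unit disk in $\R^2$. Then
\begin{equation}\label{eq:disk}
\mu_1^{(s)}\geq(4^s+s)\,\frac{\Gamma(1+s)}{\Gamma(1-s)}\quad\text{for every }s\in(0,1),
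\end{equation}
and $\mu_1^{(s)}>\lambda_1^{(s)}$ for all sufficiently small $s$.
\end{prop}
\begin{proof}
Let $F(x)=f(|x|)\,x/|x|=g(x)\,x$ be given by Theorem~\ref{thm:main}, normalized by $\int_B|F|^2\,dx=1$. The radial function $g$ is bounded, because $F$ is bounded, smooth in $B$, and $F(0)=0$. Adding the energies of the two components of $F$, we get $\mu_1^{(s)}=c_{2,s}(I_1+I_2)$, where
\[
I_1:=\frac12\int_B\int_B\frac{|F(x)-F(y)|^2}{|x-y|^{2+2s}}\,dy\,dx,
\qquad
I_2:=\int_{B^c}\int_B\frac{|F(x)-F(y)|^2}{|x-y|^{2+2s}}\,dy\,dx.
\]

To estimate $I_1$, we use $|x-y|^{-2s}\geq4^{-s}$ and the identity
\[
|F(x)-F(y)|^2=(x-y)\cdot\big(g(x)^2x-g(y)^2y\big)+(x\cdot y)\,(g(x)-g(y))^2.
\]
Pairing $y$ with $-y$, we see that the last term has a nonnegative integral against $|x-y|^{-2}$. By Newton's theorem, $\int_B\frac{x-y}{|x-y|^2}\,dy=\pi x$ for $x\in B$. Hence
\[
I_1\geq4^{-s}\int_Bg(x)^2\,x\cdot\pi x\,dx=4^{-s}\pi .
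\]

To estimate $I_2$, fix $x$ with $|x|=\rho>1$, and let $r<1$. The mean of the integrand over the circle $\{|y|=r\}$ equals
\[
\frac{\rho^{-2-2s}}{2\pi}\int_0^{2\pi}|H(e^{i\vartheta})|^2\,d\vartheta,
\quad\text{where }
H(\zeta):=\big(f(r)-f(\rho)\zeta\big)\Big(1-\frac r\rho\,\zeta\Big)^{-1-s}.
\]
Since $H$ is holomorphic near the closed unit disk, this mean is at least $\rho^{-2-2s}|H(0)|^2=\rho^{-2-2s}f(r)^2$. Therefore $I_2\geq\int_{B^c}|x|^{-2-2s}\,dx=\pi/s$. Inserting the value of $c_{2,s}$, we arrive at \eqref{eq:disk}. As $s\to0^+$, the right-hand side of \eqref{eq:disk} is
\begin{equation}\label{eq:exp1}
1+(2\ln2-2\gamma+1)\,s+O(s^2),
\end{equation}
where $\gamma$ is Euler's constant.

On the other hand, we test $\lambda_1^{(s)}$ with $\max\{1-|x|^2,0\}$, whose Fourier transform is $2J_2(|\xi|)/|\xi|^2$. The Weber--Schafheitlin formula \cite[Eq.~10.22.57]{DLMF} gives
\[
\lambda_1^{(s)}\leq\frac{\int_0^\infty J_2(\rho)^2\rho^{2s-3}\,d\rho}{\int_0^\infty J_2(\rho)^2\rho^{-3}\,d\rho}
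=\frac{3\cdot4^s\,\Gamma(1+s)\,\Gamma(3-2s)}{\Gamma(2-s)^2\,\Gamma(4-s)}
=1+\Big(2\ln2-2\gamma+\frac56\Big)s+O(s^2).
\]
For small $s$, this is less than \eqref{eq:exp1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFR} A.~Audrito, J.-C.~Felipe-Navarro, X.~Ros-Oton, \emph{The Neumann problem for the fractional Laplacian: regularity up to the boundary}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023); arXiv:2006.10026.

\bibitem{BBDG} J.~Benedikt, V.~Bobkov, R.~N.~Dhara, P.~Girg, \emph{Nonradiality of second eigenfunctions of the fractional Laplacian in a ball}, Proc. Amer. Math. Soc. 150 (2022), 5335--5348.

\bibitem{BP} V.~Bobkov, E.~Parini, \emph{Symmetry of fractional Neumann eigenfunctions in the ball}, arXiv:2603.10550 (2026).

\bibitem{BP2} V.~Bobkov, E.~Parini, \emph{Non-validity of the Szeg\H{o}--Weinberger inequality for the fractional Laplacian}, arXiv:2612.03641 (2026).

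\bibitem{BJ} M.~Bonnefont, A.~Joulin, \emph{Intertwining relations for one-dimensional diffusions and application to functional inequalities}, Potential Anal. 41 (2014), 1005--1031.

\bibitem{CS} Z.-Q.~Chen, R.~Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}, J. Funct. Anal. 226 (2005), 90--113.

\bibitem{DeB} R.~D.~DeBlassie, \emph{Higher order PDEs and symmetric stable processes}, Probab. Theory Related Fields 129 (2004), 495--536.

\bibitem{DRV} S.~Dipierro, X.~Ros-Oton, E.~Valdinoci, \emph{Nonlocal problems with Neumann boundary conditions}, Rev. Mat. Iberoam. 33 (2017), 377--416.

\bibitem{DJ} S.~M.~Djitte, S.~Jarohs, \emph{Nonradiality of second fractional eigenfunctions of thin annuli}, arXiv:2201.04907 (2022).

\bibitem{FFTW} M.~M.~Fall, P.~A.~Feulefack, R.~Y.~Temgoua, T.~Weth, \emph{Morse index versus radial symmetry for fractional Dirichlet problems}, Adv. Math. 384 (2021), 107728.

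\bibitem{Fr} L.~Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. 116 (1991), 153--160.

\bibitem{KW} M.~Kwa\'snicki, J.~Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}, arXiv:2609.24892 (2026).

\bibitem{Lax} P.~D.~Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. 7 (1954), 633--647.

\bibitem{ML} D.~Mugnai, E.~Proietti Lippi, \emph{Neumann fractional $p$-Laplacian: eigenvalues and existence results}, Nonlinear Anal. 188 (2019), 455--474.

\bibitem{Naz} A.~I.~Nazarov, \emph{On comparison of fractional Laplacians}, Nonlinear Anal. 218 (2022), 112790.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{Ponce} A.~C.~Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality}, J. Eur. Math. Soc. 6 (2004), 1--15.

\bibitem{RS} X.~Ros-Oton, J.~Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

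\end{thebibliography}

\end{document}
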